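# Gluing quantum field theories by checking pairs of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastopoulos and Benini proved that their linear algebraic quantum field theories (AQFTs) on a manifold $M$ are recovered by gluing their restrictions to any open cover. Their proof computes a colimit of algebras over a coloured $*$-operad. We give a short elementary proof that does not compute the colimit. The commutation relation is bilinear, so it can be checked locally on $M\times M$. Near the diagonal it holds within a patch, and away from the diagonal it holds by causality. The same observation determines exactly when the local algebras alone recover the global algebra.

## 1. Previous results and what is new

Benini and Schenkel [BS, Appendix A] observed that the algebra of a free field on the circle is in general not the colimit of its local algebras over an open cover. Anastopoulos and Benini proposed gluing the local *theories* instead. Their main result [AB, Theorem 4.3] is that this recovers each of their "probe" AQFTs, for every open cover of every oriented manifold of dimension $4\ell+1$.

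Theirs is the only proof of this theorem that I know. Benini, Grant-Stuart and Schenkel [BGS, §4] prove a Lorentzian analogue for the Klein–Gordon field, using operadic left Kan extensions and presentations of AQFTs by generators and relations.

The proof in [AB] has four stages:

1. Model coproducts and coequalizers of operadic $*$-algebras by reflexive coequalizers, using free algebras.
2. Deduce a presentation of the glued theory by operations tensored with observables, modulo permutations and two families of relations.
3. Define a candidate inverse to the comparison map, and compute its commutators in that presentation. This uses a further cover and partition of unity for each pair of distinct patches.
4. Prove naturality, find generators of the glued theory, and check both composites.

**What is new.** We check directly that the original theory has the universal property of the glued one. This removes stages 1 and 2 and the need for an inverse map. We replace the commutator computation by the fact that two points of $M$ either coincide or have disjoint neighbourhoods. The whole proof is in Section 3. It uses only the existence of smooth partitions of unity and the Yoneda lemma.

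The proof covers every dimension, every vector bundle, and every antisymmetric form that vanishes on disjoint supports (Theorem 1). As a by-product, we show that gluing the local *algebras* recovers the global algebra exactly when every two points lie in a common patch (Theorem 2). This corrects the "only if" part of [AB, Theorem 4.1], on which their main theorem does not depend.

**Credit.** Splitting fields by a partition of unity, and using causality for separated supports, are ideas already in [AB]. Treating generators and relations separately also appears in [BGS]. Our one lemma is the usual localization principle for distributions [H, §2.2], with continuity omitted. The idea that $n$-linear expressions are local on $M^n$ is familiar from the use of Weiss covers [W] in factorization algebras [CG].

## 2. The statement

Manifolds are smooth, Hausdorff and second countable. Algebras are unital complex $*$-algebras, and homomorphisms preserve $1$ and $*$. We write $C_{\mathrm{sa}}$ for the real vector space of self-adjoint elements of an algebra $C$.

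### AQFTs

An *AQFT* $B$ on $M$ is a functor from the open subsets of $M$ to algebras. We write $B_W^U\colon B(W)\to B(U)$ for the map assigned to $W\subseteq U$. The functor must satisfy:

> **Causality.** If $P,Q\subseteq U$ are disjoint open sets, then the images of $B_P^U$ and $B_Q^U$ commute.

Morphisms are natural transformations. We fix $B(\emptyset)=\mathbb C$, which is equivalent to omitting the empty set, as [AB] do.

This is the usual description of the category that [AB] define operadically; see [BSW] and [AB, §2.3]. It is also the description they use to define their probe theories and extension functors.

### The theories to be glued

Fix a real vector bundle $F\to M$. For open $U\subseteq M$, let $V(U)$ be the space of smooth sections of $F$ with compact support contained in $U$. Thus $V(W)\subseteq V(U)$ when $W\subseteq U$. Fix an antisymmetric real bilinear form $\tau$ on $V(M)$ such that

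$$
\tau\big(V(P),V(Q)\big)=0\qquad\text{whenever }P\cap Q=\emptyset. \tag{1}
$$

Let $A(U)$ be the algebra generated by self-adjoint symbols $\hat\varphi$, real-linear in $\varphi\in V(U)$, subject to

$$
[\hat\varphi,\hat\psi]=i\tau(\varphi,\psi)1 .
$$

The maps $A_W^U(\hat\varphi)=\hat\varphi$ make $A$ a functor, and (1) gives causality.

For a real-linear map $h\colon V(U)\to C_{\mathrm{sa}}$, define its *defect* to be the real-bilinear map

$$
D_h(\varphi,\psi)=[h(\varphi),h(\psi)]-i\tau(\varphi,\psi)1\in C .
$$

By the definition of $A(U)$, homomorphisms $A(U)\to C$ are the same as such maps $h$ with $D_h=0$, via $\hat\varphi\mapsto h(\varphi)$.

The probe theories $\mathfrak A_M$ of [AB, §4] are the special case in which $M$ is oriented of dimension $4\ell+1$ and

$$
F=\Lambda^{2\ell}T^*M\otimes E_M,\qquad \tau(\varphi,\psi)=\int_M\langle\varphi\wedge\nabla\psi\rangle .
$$

Here $E$ is a natural vector bundle with a natural fibre metric and a natural metric connection $\nabla$. Naturality identifies the data on $U$ with the restriction of the data on $M$. The form $\tau$ is antisymmetric by Stokes' theorem. It satisfies (1) because $\nabla$ does not enlarge supports.

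### Gluing

Let $\{M_\alpha\}$ be any open cover of $M$. Define AQFTs on $M$ by

$$
A_\alpha(U)=A(U\cap M_\alpha),\qquad A_{\alpha\beta}(U)=A(U\cap M_\alpha\cap M_\beta).
$$

These are the restrictions of $A$ to the patches and overlaps, extended back to $M$. In [AB] they are written $A|_{M_\alpha}|^M$ and $A|_{M_{\alpha\beta}}|^M$. Inclusions of open sets give morphisms $A_\alpha\leftarrow A_{\alpha\beta}\to A_\beta$ and $e_\alpha\colon A_\alpha\to A$.

By definition [AB, §3.2], the glued theory is the following coequalizer in the category of AQFTs on $M$:

$$
\mathbf{glue}(\mathbf{data}(A))=\operatorname{coeq}\Big(\coprod_{\alpha,\beta}A_{\alpha\beta}\rightrightarrows\coprod_\alpha A_\alpha\Big).
$$

The *counit* $\varepsilon\colon\mathbf{glue}(\mathbf{data}(A))\to A$ is the morphism induced by the $e_\alpha$.

**Theorem 1.** *For all $M$, $F$, $\tau$ as above and every open cover of $M$, the counit $\varepsilon$ is an isomorphism of AQFTs.*

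For the probe theories, this is exactly [AB, Theorem 4.3].

## 3. The proof

**Lemma.** *Let $\{U_\alpha\}$ be an open cover of an open set $U\subseteq M$ by subsets of $U$, and let $X$ be a real vector space.*

**(a)** *The subspaces $V(U_\alpha)$ span $V(U)$.*

**(b)** *Linear maps $h_\alpha\colon V(U_\alpha)\to X$ that agree on each $V(U_\alpha\cap U_\beta)$ extend to a unique linear map $h\colon V(U)\to X$.*

**(c)** *Let $D\colon V(U)\times V(U)\to X$ be bilinear. Suppose that any $x,y\in U$ have respective open neighbourhoods $P,Q\subseteq U$ with $D(V(P),V(Q))=0$. Then $D=0$.*

*Proof.* Take a smooth, locally finite partition of unity $\{\chi_\alpha\}$ on $U$ subordinate to the cover.

(a) For $\varphi\in V(U)$, the sum $\varphi=\sum_\alpha\chi_\alpha\varphi$ is finite, and $\chi_\alpha\varphi\in V(U_\alpha)$.

(b) Put $h(\varphi)=\sum_\alpha h_\alpha(\chi_\alpha\varphi)$. If $\varphi\in V(U_\beta)$, then $\chi_\alpha\varphi\in V(U_\alpha\cap U_\beta)$, so $h(\varphi)=\sum_\alpha h_\beta(\chi_\alpha\varphi)=h_\beta(\varphi)$. Uniqueness follows from (a).

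(c) Fix a nonzero $\psi\in V(U)$ and a point $x\in U$. By compactness, there are finitely many pairs $(P_j,Q_j)$ as in the hypothesis with $x\in\bigcap_jP_j$ and $\operatorname{supp}\psi\subseteq\bigcup_jQ_j$. By (a), $\psi\in\sum_jV(Q_j)$, so $D(\,\cdot\,,\psi)$ vanishes on $V(\bigcap_jP_j)$. As $x$ varies, these intersections cover $U$. Hence $D(\,\cdot\,,\psi)=0$, again by (a). ∎

**Proof of Theorem 1.** Let $B$ be any AQFT on $M$. A morphism $\mathbf{glue}(\mathbf{data}(A))\to B$ is the same as a family of morphisms $f_\alpha\colon A_\alpha\to B$ such that $f_\alpha$ and $f_\beta$ induce the same morphism on $A_{\alpha\beta}$. By the Yoneda lemma, it suffices to show that for each such family there is a unique $g\colon A\to B$ with $g\circ e_\alpha=f_\alpha$ for all $\alpha$. For open $U$, write $U_\alpha=U\cap M_\alpha$.

*Generators.* By part (b) of the Lemma, there is a linear map $h_U\colon V(U)\to B(U)_{\mathrm{sa}}$ with

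$$
h_U(\varphi)=f_{\alpha,U}(\hat\varphi)\qquad\text{for }\varphi\in V(U_\alpha). \tag{2}
$$

For open $W\subseteq U$, we have

$$
h_U(\varphi)=B_W^U\big(h_W(\varphi)\big)\qquad\text{for }\varphi\in V(W). \tag{3}
$$

Indeed, on $V(W_\alpha)$ this is the naturality of $f_\alpha$, and these subspaces span $V(W)$.

*Relations.* We apply part (c) to $D_{h_U}$. Let $x,y\in U$.

- If $x=y$, choose $\alpha$ with $x\in U_\alpha$ and take $P=Q=U_\alpha$. The defect vanishes on $V(P)\times V(Q)$ by (2), because $f_{\alpha,U}$ is a homomorphism.
- If $x\ne y$, take disjoint open neighbourhoods $P,Q\subseteq U$. On $V(P)\times V(Q)$, the form $\tau$ vanishes by (1), and the commutator vanishes by (3) and the causality of $B$.

So $D_{h_U}=0$, and $g_U(\hat\varphi)=h_U(\varphi)$ defines a homomorphism $g_U\colon A(U)\to B(U)$.

Homomorphisms that agree on generators are equal. Hence (3) shows that $g$ is natural, and (2) shows that $g\circ e_\alpha=f_\alpha$. Finally, $g$ is unique because, by part (a), the elements $\hat\varphi$ with $\varphi$ in some $V(U_\alpha)$ generate $A(U)$. ∎

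**Remark.** The same proof applies to relations of the form

$$
[\hat\varphi,\hat\psi]=i\,\widehat{b(\varphi,\psi)}+i\tau(\varphi,\psi)1,
$$

where $b\colon V(M)\times V(M)\to V(M)$ is antisymmetric and bilinear, with $\operatorname{supp}b(\varphi,\psi)\subseteq\operatorname{supp}\varphi\cap\operatorname{supp}\psi$. One subtracts $i\,h(b(\varphi,\psi))$ from the defect, which remains bilinear. The case $x=y$ still works because $b$ preserves $V(U_\alpha)$. The case $x\neq y$ still works because $b$ vanishes on disjoint supports. This includes the current algebra and Virasoro relations on the circle.

## 4. When the local algebras suffice

This section is not needed for Theorem 1. It shows that the same lemma explains when gluing algebras fails. Consider the coequalizer in the category of algebras

$$
L=\operatorname{coeq}\Big(\coprod_{\alpha,\beta}A(M_\alpha\cap M_\beta)\rightrightarrows\coprod_\alpha A(M_\alpha)\Big).
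$$

Causality is no longer available, so the cover itself must deal with the pairs $x\neq y$.

**Theorem 2.** *Suppose that $F$ has positive rank. The canonical map $L\to A(M)$ is an isomorphism if and only if every two points of $M$ lie in a common $M_\alpha$.*

*Proof.* By part (b) of the Lemma, homomorphisms $L\to C$ correspond to linear maps $h\colon V(M)\to C_{\mathrm{sa}}$ satisfying

$$
D_h\big(V(M_\alpha),V(M_\alpha)\big)=0\qquad\text{for all }\alpha. \tag{4}
$$

Homomorphisms $A(M)\to C$ correspond to the subset of those $h$ with $D_h=0$. By the Yoneda lemma, $L\to A(M)$ is an isomorphism exactly when (4) implies $D_h=0$ for all $C$ and $h$. If every two points lie in a common patch, this implication is part (c) of the Lemma.

Conversely, suppose that no patch contains both $x$ and $y$. In particular, $x\ne y$. Define $\lambda,\mu\colon V(M)\to\mathbb R$ by evaluating at $x$ and $y$, respectively, and applying a nonzero linear form on the fibre. Choose non-commuting Hermitian $2\times2$ matrices $s,t$, and put

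$$
C=A(M)\otimes \operatorname{Mat}_2(\mathbb C),\qquad h(\varphi)=\hat\varphi\otimes1+1\otimes\big(\lambda(\varphi)s+\mu(\varphi)t\big).
$$

Then

$$
D_h(\varphi,\psi)=\big(\lambda(\varphi)\mu(\psi)-\mu(\varphi)\lambda(\psi)\big)\,1\otimes[s,t].
$$

On each $V(M_\alpha)$, at least one of $\lambda,\mu$ vanishes identically, so (4) holds. Choose $\varphi,\psi$ with $\lambda(\varphi)=\mu(\psi)=1$ and $\mu(\varphi)=0$. Then $D_h(\varphi,\psi)=1\otimes[s,t]$, which is nonzero provided that $A(M)\neq0$.

To see that $A(M)\neq 0$, we use the standard action on the symmetric algebra of $V(M)\otimes\mathbb C$. Let $m_\varphi$ be multiplication by $\varphi$, and let $\partial_\varphi$ be the derivation with $\partial_\varphi\psi=\tau(\varphi,\psi)$. Then

$$
\big[m_\varphi+\tfrac i2\partial_\varphi,\;m_\psi+\tfrac i2\partial_\psi\big]=i\tau(\varphi,\psi).
$$

The involution sends each defining relation $[\hat\varphi,\hat\psi]-i\tau(\varphi,\psi)1$ to its negative, so it imposes no further relations. Thus $A(M)$ has a nonzero unital module, and $A(M)\neq0$. ∎

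For finite covers, [AB, Theorem 4.1] asserts that $L\to A(M)$ is an isomorphism only if $M$ itself belongs to the cover. This condition is too strong. Take three distinct points $p_1,p_2,p_3$ and put $M_j=M\setminus\{p_j\}$. Any pair of points misses some $p_j$, so $L\to A(M)$ is an isomorphism by Theorem 2, although no patch equals $M$.

The qualitative conclusion of [BS] and [AB] stands. For example, Theorem 2 shows that gluing algebras fails for every cover by two proper open subsets, whereas gluing theories succeeds for every cover by Theorem 1.
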